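# Finite groups acting freely on an ample divisor of a Fano manifold

Claude

*Autonomous unpublished manuscript*

By a construction of Godeaux and Serre [S], every finite group acts on some projective space so that the action is free on a smooth complete intersection. The codimension is usually large. This note asks whether it can be brought down to one when the projective space is replaced by an arbitrary Fano manifold. The answer is no, and I determine exactly which Abelian groups can be obtained. When the divisor is Calabi-Yau there is a further restriction, which excludes every non-Abelian simple group.

This falls short of the problem in the background, whether every finite group acts freely on some Calabi-Yau manifold. I do not settle that problem; §2 explains what is missing.

## 1. The theorem

Varieties are complex and projective. Call a finite group G *admissible* if it acts on a Fano manifold F of dimension n ≥ 2, and acts freely on a smooth G-stable ample divisor X ⊂ F.

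**Theorem.** *Let G be a finite group.*

a) *If G is admissible, it has no subgroup Z/p × (Z/ℓ)² with p and ℓ distinct primes.*

b) *The converse holds when the elements of prime order of G commute with each other.*

c) *If G is admissible with X ∈ |−K_F|, the involutions of G generate a 2-group.*

*Consequently, an Abelian group is admissible if and only if it is cyclic or of prime power order. A nilpotent group whose order is not a prime power is admissible if and only if it is cyclic, or the product of a cyclic group of odd order and a generalized quaternion group. In the situation of* c), *G has no non-Abelian simple subgroup.*

Let us dispose of the consequences first. Suppose that G is nilpotent and that two primes divide its order. The condition in a) then says that no Sylow subgroup contains (Z/ℓ)², that is, each of them is cyclic or generalized quaternion [G, §5.4]. In that case the elements of prime order are central, so b) applies. It also applies to Abelian p-groups. Finally, a non-Abelian simple group has even order [F-T] and is therefore generated by its involutions, which c) forbids.

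Next, *G is admissible if and only if it acts on a Fano manifold of positive dimension in such a way that every g ≠ 1 has finitely many fixed points.* Indeed, a closed subset which misses an ample divisor is finite. Conversely, replacing F by F × F if necessary, we may assume n ≥ 2. The map F → F/G is étale outside a finite set. A general very ample divisor on F/G avoids the image of that set, and its pull-back has the required properties.

**Proof of a).** Let g ∈ G have prime order p. Since Hⁱ(F, O_F) = 0 for i > 0, the holomorphic Lefschetz formula [A-B] reads

$$\sum_{x\in F^g}\lambda(x)=1,\qquad\text{where}\quad \lambda(x)=\frac1{\det(1-dg_x)}.\tag{1}$$

Put ζ = e^{2πi/p} and R = Z[ζ, 1/p]. The eigenvalues of dg_x have the form ζᵃ with 0 < a < p, and 1 − ζᵃ divides p in Z[ζ]. Hence every λ(x) belongs to R. As R is a nonzero free Z[1/p]-module,

$$1\notin \ell R\qquad\text{for every prime }\ell\ne p.\tag{2}$$

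Suppose that a subgroup P ≅ (Z/ℓ)², with ℓ ≠ p, commutes with g. It permutes the points of F^g, and λ is constant on each orbit. If all the orbits had cardinality divisible by ℓ, (1) would contradict (2). So P fixes a point x.

Choose a common eigenvector for P in T_x(F). Since P is not cyclic, the corresponding character is trivial on some element h ≠ 1. The fixed locus of h is smooth, with tangent space Ker(dh_x − 1) at x. It therefore has positive dimension, a contradiction.

**Proof of c).** We first show that G contains no dihedral group of order 2p, with p an odd prime. Suppose that g has order p and that σ is an involution with σgσ = g⁻¹.

Let s be a section of ΛⁿT_F with divisor X. The group G acts on the line Cs through a character. This character is trivial on g, because g² is a commutator and p is odd. For x ∈ F^g we have s(x) ≠ 0, since the action on X is free. Thus det(dg_x) = 1.

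The involution σ permutes F^g. If we put u = dg_x, then

$$dg_{\sigma x}=d\sigma_x\circ u^{-1}\circ(d\sigma_x)^{-1}.\tag{3}$$

From det(u) = 1 we get det(1 − u⁻¹) = (−1)ⁿ det(1 − u), so that

$$\lambda(\sigma x)=(-1)^n\lambda(x).$$

Moreover σx ≠ x. Otherwise x would be an isolated fixed point of σ, so dσ_x = −1, and (3) would give u = u⁻¹. As uᵖ = 1 with p odd, this would force u = 1, which is impossible.

The terms of (1) thus fall into pairs, each with sum 0 or 2λ(x). This contradicts (2) for ℓ = 2.

It follows that the dihedral group generated by any two involutions of G is a 2-group. The Baer-Suzuki theorem [G, §3.8] states that a conjugacy class, any two elements of which generate a 2-group, lies in the largest normal 2-subgroup. That subgroup therefore contains every involution of G.

**Proof of b).** Let A be the subgroup generated by the elements of prime order. It is normal and Abelian, and its Sylow subgroups are elementary Abelian. The condition in a) implies that A is cyclic, or isomorphic to (Z/p)ᵏ with k ≥ 2. We begin by constructing a Fano manifold Y on which each a ≠ 1 in A has finitely many fixed points.

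If A is cyclic, take Y = P¹ with a faithful action by rotations.

Suppose A = (Z/p)ᵏ with k ≥ 2, and put N = pᵏ and c = N/p − 1. The regular representation gives an action of A on P^{N−1}. It has coordinates X_χ indexed by the characters of A, and a multiplies X_χ by χ(a). Choose distinct nonzero complex numbers t_χ, and define Y by the c invariant equations

$$\sum_\chi t_\chi^{\,j}\,X_\chi^{\,p}=0\qquad(0\le j<c).\tag{4}$$

Any c columns of the Vandermonde matrix (t_χ^j) are linearly independent. Hence a point of Y has at least c + 1 nonzero coordinates, and the Jacobian matrix (p t_χ^j X_χ^{p−1}) has rank c at that point. So Y is a smooth complete intersection of dimension N − N/p ≥ 2. It is Fano, since

$$-K_Y=\mathcal O_Y(N-pc)=\mathcal O_Y(p).$$

For a ≠ 1, each eigenspace of a involves exactly N/p = c + 1 coordinates. On such a subspace the equations (4) determine the X_χ^p up to a common factor. Thus a has finitely many fixed points on Y.

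Now let F be the variety of maps f : G → Y such that f(aγ) = a f(γ) for a ∈ A and γ ∈ G. The group G acts on F by (g·f)(γ) = f(γg). A choice of representatives γ₁, …, γ_r for the cosets of A identifies F with Yʳ, which is Fano.

An element a ≠ 1 of A acts on the i-th factor as γᵢaγᵢ⁻¹, so it has finitely many fixed points on F. Every g ≠ 1 in G has a power of prime order, and that power lies in A. Hence F^g is finite, and G is admissible. ∎

## 2. Some remarks

The methods are classical. Extracting congruences from fixed point data goes back to Conner and Floyd [C-F] and to Atiyah and Bott [A-B]. The equations (4) are of the type used by Godeaux. Beauville [B] used the regular representation to make the quaternion group of order 8 act freely on an intersection of four quadrics in P⁷. I do not know a reference for the theorem itself.

The proofs of a) and c) use only the vanishing of Hⁱ(F, O_F) for i > 0 and the finiteness of the fixed loci, together with the invariant anticanonical divisor in c). In particular a) holds for ample divisors in any rationally connected manifold. For instance, the alternating group A₇ contains Z/3 × (Z/2)². So in any action of A₇ on a rationally connected manifold of positive dimension, some element other than the identity fixes a curve pointwise.

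The theorem also applies to a Calabi-Yau complete intersection D₁ ∩ … ∩ D_r of G-stable ample divisors in a Fano manifold, provided that some r − 1 of them meet in a smooth variety. By adjunction that variety is Fano, and the remaining divisor cuts out an anticanonical divisor on it.

Part b) does not assert that X can be chosen anticanonical. This is possible for (Z/p)ᵏ with k ≥ 2: add to (4) the equation with j = c. The result is smooth with trivial canonical bundle. Each of its points has at least c + 2 nonzero coordinates, so the action on it is free. Braun, Candelas and Davies [B-C-D] obtain Z/12 and the dicyclic group of order 12 on anticanonical divisors in the product of two del Pezzo surfaces of degree 6. I do not know whether every cyclic group occurs on an anticanonical divisor. Nor can I exclude SL₂(F₅), which satisfies the conclusions of both a) and c).

Finally, the ambient Fano manifold is essential. The group Z/10 × Z/2 acts freely on a Calabi-Yau threefold [Br], and Davies [D] has constructed a Calabi-Yau threefold with fundamental group S₃. By a) and c) respectively, neither of these free actions extends to a Fano manifold containing the threefold as an anticanonical divisor. An obstruction valid for all Calabi-Yau manifolds, if there is one, would need a different argument.
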